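\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Complexity Dichotomy for Knapsack in Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knapsack problem for a group asks whether $g_1^{x_1}\cdots g_k^{x_k}=g$ has a solution in natural numbers, the group elements being given as words. For the discrete Heisenberg group $H$, it has been known since 2015 that the problem is decidable, but its complexity has remained open.

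We prove that knapsack for $H$ is in \PP. The algorithm rests on a structure theorem: a solvable equation has a solution in which at most $40$ exponents exceed a fixed polynomial. In contrast, we prove that knapsack is \NP-hard for $H\times\Z$ and for the Engel group.

These results lead to a classification of all virtually polycyclic groups. Knapsack is in \PP\ if the group is virtually abelian or virtually $H$, and it is \NP-hard in every other case.
\end{abstract}

\section{Introduction}

Can a target be assembled from given items, each available in unlimited supply? Over the integers this question is \NP-complete in binary encoding and easy in unary encoding. Myasnikov, Nikolaev, and Ushakov~\cite{MNU} extended it to an arbitrary finitely generated group $G$. The \emph{knapsack problem} for $G$ takes words $g_1,\ldots,g_k,g$ over the generators of $G$ and their inverses, and asks whether
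\[
  g_1^{x_1}g_2^{x_2}\cdots g_k^{x_k}=g \qquad\text{for some } x_1,\ldots,x_k\in\N .
\]
The group is fixed. For $G=\Z$, words amount to unary encoding, so hardness has to come from the structure of the group.

Polycyclic groups are those built from cyclic groups by finitely many extensions. They include all finitely generated nilpotent groups. The basic non-abelian example is the \emph{Heisenberg group} $H=H_3(\Z)$ of upper unitriangular $3\times3$ integer matrices. For \emph{subset sum}, where the exponents lie in $\{0,1\}$, polycyclic groups are fully understood. That problem is in \PP\ for virtually nilpotent groups~\cite{MNU}, and Nikolaev and Ushakov proved that it is \NP-complete for all the others~\cite{NU}.

Much less is known about knapsack, even for nilpotent groups. K\"onig, Lohrey, and Zetzsche~\cite{KLZ} showed that it is undecidable for a large direct power of $H$; see~\cite{MT} for further undecidable cases. They also showed that it is decidable for $H\times\Z^e$, for every $e\ge0$. Shafrir~\cite{Sha} extended decidability to all nilpotent groups whose commutator subgroup has Hirsch length one. These results rely on the procedure of Grunewald and Segal~\cite{GS} for quadratic Diophantine equations, and they come with no complexity bound. To our knowledge, the only nilpotent groups known to have knapsack in \PP\ were the virtually abelian ones, and none of the decidable nilpotent cases was known to be \NP-hard.

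\subsection*{Overview of Results and Techniques}

Our main result says exactly which of these groups have a tractable knapsack problem, provided that $\PP\neq\NP$.

\begin{theorem}\label{thm:main}
Let $G$ be a virtually polycyclic group. If $G$ is virtually abelian or virtually $H$, then knapsack for $G$ is in \PP. Otherwise, it is \NP-hard.
\end{theorem}

Hardness cannot be improved to \NP-completeness, because of the undecidable cases. The main work for the lower bound concerns two nilpotent groups of Hirsch length four.

\begin{theorem}\label{thm:hard}
Knapsack is \NP-hard for $H\times\Z$ and for the Engel group $E$.
\end{theorem}

In particular, it is \NP-hard for $H\times\Z^e$ with $e\ge1$ and for the higher Heisenberg groups $H_{2m+1}(\Z)$ with $m\ge2$.

We encode a truth assignment by the residues of one integer $X$, and a formula by a conjunction of non-divisibility tests. This encoding goes back to Stockmeyer and Meyer~\cite{SM}, and we use it in the form given by Chistikov et al.~\cite{CCM}. The difficulty is to make every test read the same $X$. In counter systems, many zero tests can be merged by adding up the tested nonnegative values; this is the controlling counter technique of Czerwi\'nski and Orlikowski~\cite{CO} (see also~\cite{CCM}). The coordinates of a group element need not be nonnegative. We instead make a central coordinate accumulate a nonlinear penalty. The remaining coordinates force this penalty to be nonnegative, and it vanishes only if all tests read the same number.

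\medskip

The upper bound takes up most of the paper.

\begin{theorem}\label{thm:alg}
Knapsack is in \PP\ for every finitely generated group that is virtually abelian or virtually $H$.
\end{theorem}

An equation over $H$ describes a polygonal path in the plane with prescribed side directions, together with a condition on its signed area. We look at the closed polygons that can be drawn with these directions. If their areas never take both signs, then we prove a quadratic lower bound on the area and deduce that polynomially bounded exponents suffice. If both signs occur and the area form has rank at least five, then we show that a congruence modulo one small number is the only obstruction to solvability. If the rank is at most four, then the equation depends on only seven linear forms. In every case, all but $40$ exponents can be made polynomially bounded (Theorem~\ref{thm:structure}).

The bounded exponents are handled by dynamic programming. What remains is a quadratic equation with inequalities in fixed dimension. We solve it in polynomial time using the bounds of Li and Margulis~\cite{LM} for integral orthogonal groups.

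Bodart~\cite[Problem~C]{Bod} asked for an upper bound on the time complexity of submonoid membership in $H$. For inputs given as words, a short reduction answers this too.

\begin{corollary}\label{cor:monoid}
Given words $s_1,\ldots,s_m,g$ over the generators of $H$, one can decide in polynomial time whether $g$ lies in the submonoid generated by $s_1,\ldots,s_m$.
\end{corollary}

\subsection*{Further Related Work}

Knapsack is in \PP\ for hyperbolic groups~\cite{MNU} and is \NP-complete for the Baumslag--Solitar groups $\mathrm{BS}(1,q)$ with $q\ge2$~\cite{GLZ}. Lohrey and Zetzsche classified its complexity for graph groups~\cite{LZ}. In $H$, submonoid membership~\cite{COSW} and rational subset membership~\cite{Bod} are decidable. The interpretation of the central coordinate of $H$ as an area is classical. The idea of satisfying linear inequalities by moving a solution along an orbit of an arithmetic group is due to Grunewald and Segal~\cite{GS}; Lemma~\ref{lem:orbit} is a version of it.

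\section{Preliminaries}

We write $\N=\{0,1,\ldots\}$, and $\norm{\cdot}$ for the $\ell_1$-norm. The \emph{support} of a vector is the set of indices of its nonzero entries.

\paragraph*{Groups.}
A group is \emph{virtually} $P$ if some subgroup of finite index is $P$. A \emph{section} of a group is a quotient of a subgroup. We put $[a,b]=aba^{-1}b^{-1}$. For $A\in\mathrm{GL}_d(\Z)$, the group $\Z^d\rtimes_A\Z$ consists of the pairs $(u,p)\in\Z^d\times\Z$ with the product
\[
  (u,p)(u',p')=(u+A^pu',\,p+p').
\]
We call $p$ the \emph{position} and write $t=(0,1)$. For $d=3$, the map $A(y,z,w)=(y,z+y,w)$ gives $H\times\Z$. The map $A(y,z,w)=(y,z+y,w+z)$ gives the \emph{Engel group} $E$.

\paragraph*{Knapsack.}
Up to polynomial-time reductions, the choice of generators does not matter. We also allow constants between the powers, since conjugation moves them to one end~\cite{KLZ}. Every variable occurs only once.

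\begin{lemma}\label{lem:section}
If $G$ is virtually polycyclic, then knapsack for any section of $G$ reduces in polynomial time to knapsack for $G$.
\end{lemma}

\begin{proof}
Let the section be $G_1/G_2$. As $G_2$ is virtually polycyclic, it is a product $\langle h_1\rangle\cdots\langle h_r\rangle$ of finitely many cyclic subgroups. Lift the equation to $G_1$ and append $h_1^{y_1}(h_1^{-1})^{y_1'}\cdots h_r^{y_r}(h_r^{-1})^{y_r'}$, with new variables, to its left-hand side.
\end{proof}

\paragraph*{Coordinates for $H$.}
Let $\omega(v,v')$ be the determinant of $v,v'\in\R^2$. We represent the matrix with superdiagonal $v=(a,b)$ and corner entry $c$ by $(v,z)$, where $z=2c-ab$. Then
\begin{equation}\label{eq:law}
  (v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')) \qquad\text{and}\qquad (v,z)^x=(xv,xz).
\end{equation}
A word of length $n$ has coordinates of size $O(n^2)$.

\section{Hardness of Knapsack Beyond the Heisenberg Group}

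Both parts of Theorem~\ref{thm:hard} are proved by reduction from the following problem.

\begin{lemma}\label{lem:length}
The following \emph{common length problem} is \NP-hard. Given $R\in\N$ and positive integers $c_i,d_i,d_i'$ for $1\le i\le m$, all in unary, decide whether there are $X,x_i,s_i\in\N$ such that $\sum_i s_i=R$ and every number
\[
  L_i:=c_i+d_ix_i+d_i's_i
\]
is equal to $X$.
\end{lemma}

\begin{proof}
We first recall the encoding of 3-SAT from~\cite{SM} and~\cite[Lemma~3.1]{CCM}. The value of the $j$-th variable is the residue of $X$ modulo the $j$-th prime, and the residues other than $0$ and $1$ are forbidden. Each clause forbids one residue modulo the product of the primes of its variables. This gives polynomially many tests $X\not\equiv r\pmod p$, with $p\ge2$ polynomially bounded and $0\le r<p$. Some $X$ passes all tests if and only if the formula is satisfiable, and then arbitrarily large $X$ do.

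Replace each test by two equations in new variables:
\[
  X=(r+1)+px+s \qquad\text{and}\qquad X=(p+r-1)+px'+(p-1)s'.
\]
They imply $s\equiv X-r-1$ and $s'\equiv r-1-X\pmod p$. Hence $s+s'\equiv-2\pmod p$, and so $s+s'\ge p-2$. If $X\equiv r$, then $s,s'\ge p-1$ and the inequality is strict. If $X\not\equiv r$ and $X$ is large, then the least residues give a solution with $s+s'=p-2$. It remains to let $R$ be the sum of $p-2$ over all tests.
\end{proof}

\subsection{Two Nilpotent Groups}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an instance of the common length problem and put $M=R+1$. For a group element $g$ and a central element $\zeta$, we use the expression
\[
  P_i(g):=g^{c_i}\,(g^{d_i})^{x_i}\,(g^{d_i'}\zeta)^{s_i}=g^{L_i}\zeta^{s_i}.
\]
All elements below are represented by words of polynomial length.

\paragraph*{The group $H\times\Z$.}
Let $\zeta=((0,1,0),0)$ and $g(\lambda,\mu)=((2M\lambda,M\lambda,\mu),1)$. Suppose that multiplying on the right by an integer power of $g(\lambda,\mu)$ moves the position from $a$ to $b$. By telescoping, it adds
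\[
  \bigl(2M\lambda(b-a),\ M\lambda(b^2-a^2),\ \mu(b-a)\bigr)
\]
to the first component. Put $g_i=g(m+2-2i,\,m+1-i)$ and $g_i'=g(m+1-2i,\,m+1-i)$, and consider the equation
\[
  t^{X}\cdot\prod_{i=1}^m\Bigl((g_i^{-1})^{n_i}\,P_i(g_i')\Bigr)\cdot(g_{m+1}^{-1})^{n_{m+1}}=\zeta^R .
\]
Let $a_i$ and $b_i=a_i+L_i$ be the positions before and after $P_i(g_i')$. The equation says that the final position is $0$ and that
\[
  \sum_i(a_i+b_i)=mX,\qquad
  M\Bigl(\sum_i(a_i^2+b_i^2)-mX^2\Bigr)+\sum_is_i=R,\qquad
  \sum_ib_i=mX .
\]
By the third condition, the second can be rewritten as
\[
  M\sum_i\bigl(a_i^2+(b_i-X)^2\bigr)+\sum_is_i=R .
\]
Since $M>R$, this forces $a_i=0$ and $b_i=X$ for all $i$. So $L_i=X$ and $\sum_is_i=R$. Conversely, a solution of the common length problem solves the equation when every $n_i$ is set to $X$.

\paragraph*{The group $E$.}
Here $A^j(1,0,0)=(1,j,\binom j2)$ for all $j\in\Z$. Let $\zeta=((0,0,1),0)$, $g=((M,0,0),1)$, and $h=((-mM,0,0),1)$. Consider the equation
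\[
  h^{X}\cdot\prod_{i=1}^m\Bigl((t^{-1})^{n_i}\,P_i(g)\Bigr)\cdot(t^{-1})^{n_{m+1}}=\zeta^R .
\]
Define $a_i$ and $b_i$ as before. For a function $f$ on $\Z$, put
\[
  \Delta(f)=\sum_{i=1}^m\Bigl(\sum_{a_i\le j<b_i}f(j)-\sum_{0\le j<X}f(j)\Bigr).
\]
The equation says that the final position is $0$, that $\Delta(1)=\Delta(j)=0$, and that $M\Delta(\binom j2)+\sum_is_i=R$.

Take $f(j)=(2j+1)(2j+1-2X)$. This function is negative for $0\le j<X$ and positive at all other integers. So $\Delta(f)\ge0$, with equality only if $a_i=0$ and $b_i=X$ for all $i$. Also $f(j)-8\binom j2$ is affine in $j$, so $\Delta(f)=8\Delta(\binom j2)$. Since $M>R$, we get $\Delta(f)=0$. Hence $L_i=X$ for all $i$, and $\sum_is_i=R$. The converse again holds with $n_i=X$.
\end{proof}

\subsection{The Remaining Groups}

For groups of exponential growth, we adapt the subset sum reduction of~\cite{NU}. An additional leading digit bounds the exponents.

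\begin{lemma}\label{lem:exp}
If $A\in\mathrm{GL}_d(\Z)$ has an eigenvalue $\lambda$ with $|\lambda|>1$, then knapsack for $\Z^d\rtimes_A\Z$ is \NP-hard.
\end{lemma}

\begin{proof}
We reduce from exact cover of $\{1,\ldots,3h\}$ by $3$-element sets. Fix an additive map $\varphi\colon\Z^d\to\mathbb{C}$ with $\varphi\circ A=\lambda\varphi$, and a vector $u$ with $\varphi(u)\ne0$. Choose $D=O(h)$ such that $\theta=\lambda^D$ has $|\theta|\ge3h+3$. The vectors $u_j=A^{jD}u$, for $1\le j\le 3h+1$, are represented by the short words $t^{jD}ut^{-jD}$. Take an item $u_{3h+1}+\sum_{j\in S}u_j$ for each given set $S$, and the target $hu_{3h+1}+\sum_{j\le3h}u_j$. An exact cover gives a solution.

Conversely, apply $\varphi/\varphi(u_{3h+1})$ to a solution. Every item gets real part at least $1/2$, and the target gets real part at most $3h/2$. So the exponents sum to at most $3h$. The equation then yields $\sum_j e_j\theta^j=0$, where $e_j$ is the number of uses of $u_j$ minus its coefficient in the target, and $|e_j|\le3h$. As $|\theta|>3h+1$, all $e_j$ vanish. Thus the chosen sets form an exact cover.
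\end{proof}

The next lemma is proved in Appendix~\ref{app:sections}. Together with Lemma~\ref{lem:section}, Theorem~\ref{thm:hard}, and Lemma~\ref{lem:exp}, it gives the hardness part of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:minimal}
Let $G$ be virtually polycyclic, but neither virtually abelian nor virtually $H$. Then $G$ has a section isomorphic to $H\times\Z$, to $E$, or to a group as in Lemma~\ref{lem:exp}.
\end{lemma}

\section{The Structure of Solutions in the Heisenberg Group}

By~\eqref{eq:law}, a knapsack equation over $H$ is equivalent to an \emph{area system}
\begin{align}
  &x_1v_1+\cdots+x_kv_k=b, \label{eq:lin}\\
  &Q(x):=q(x)+\ell(x)+c=0, \qquad\text{where}\quad q(x)=\sum_{i<j}\omega(v_i,v_j)\,x_ix_j. \label{eq:quad}
\end{align}
Here $v_i,b\in\Z^2$, $c\in\Z$, and $\ell$ is an integer linear form. A \emph{solution} lies in $\N^k$, whereas an \emph{integer solution} lies in $\Z^k$.

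The \emph{size} $n$ of the system is the maximum of $2$, $k$, and the absolute values of all integers in $v_i,b,\ell,c$. An integer is \emph{small} if its absolute value is at most $n^{O(1)}$, with an absolute constant in the exponent. Fractions, vectors, and polynomials are small if the integers describing them are. Substituting small values for some variables gives an area system of small size.

\begin{theorem}\label{thm:structure}
If an area system has a solution, then it has one in which all but at most $40$ entries are small.
\end{theorem}

We often use the following standard fact (cf.~\cite{Pap}).

\begin{lemma}\label{lem:linear}
Let $m$ be a constant, let $A$ be a small integer $m\times k$ matrix, and let $x\in\N^k$. There is $x'\in\N^k$ with $Ax'=Ax$ in which all but at most $m$ entries are small. If $Ax$ and $N\ge1$ are small, then there is a small $x'\in\N^k$ with $Ax'=Ax$ and $x'\equiv x\pmod N$.
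\end{lemma}

\begin{proof}
Let $T\ge1$ be a small bound on the minors of $A$. Suppose that the columns with $x_i>T$ are dependent. Then they support an integer kernel vector that has a positive entry and whose entries are at most $T$ in absolute value. Subtract it from $x$ until one of these entries of $x$ is at most $T$. Repeating this, we make the columns with $x_i>T$ independent. There are then at most $m$ of them, and if $Ax$ is small, Cramer's rule shows that their entries are small. For the congruence, write $x=x^0+Ny$ with $0\le x^0_i<N$ and apply the above to $y$.
\end{proof}

\subsection{Closed Polygons}

Let $B(x,y)=q(x+y)-q(x)-q(y)$ and $D_x(y)=B(x,y)+\ell(y)$, so that
\[
  Q(x+y)=Q(x)+D_x(y)+q(y).
\]
Put $W=\{y\in\R^k:\sum_iy_iv_i=0\}$ and $K=W\cap\R_{\ge0}^k$. For a set $S$ of indices, $W_S$ consists of the vectors of $W$ supported in $S$. Let $\Rad$ be the radical of $B$ on $W$, and let $\rho=\dim W/\Rad$.

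We view $y\in K$ as the closed polygon with consecutive sides $y_1v_1,\ldots,y_kv_k$. By the shoelace formula, $q(y)$ is twice its signed area, that is, twice the integral of its winding number.

A \emph{circuit} is a primitive integer vector of $W$ with minimal nonempty support. It has at most three nonzero entries, each at most $2n^2$ in absolute value. The circuits supported in $S$ span $W_S$. The nonnegative circuits generate the cone $K$, and they are of two kinds.
\begin{itemize}
\item A \emph{spike} is supported on one zero vector $v_i$, or on two vectors of opposite directions. Its entries are at most $n$, and $q$ vanishes on it.
\item A \emph{triangle} is supported on three pairwise non-parallel vectors, and $q$ does not vanish on it.
\end{itemize}

\begin{definition}
An area system is \emph{positive} if $q(r)>0$ for every triangle $r$, and $B(r,r')\ge0$ for every spike $r$ and every nonnegative circuit $r'$. It is \emph{negative} if the reversed inequalities hold. It is \emph{two-sided} if it is neither positive nor negative.
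\end{definition}

For a spike $r$, we have $q(\lambda r+r')=\lambda B(r,r')+q(r')$. Hence a two-sided system has small integer vectors $y^+,y^-\in K$, each with at most five nonzero entries, such that $q(y^+)>0>q(y^-)$. We keep this notation throughout.

\subsection{Positive and Negative Systems}

\begin{claim}\label{clm:sign}
Let $u_1,\ldots,u_s\in\R^2$ be nonzero, and suppose that no two have opposite directions. Consider closed polygons whose sides are nonnegative multiples of $u_1,\ldots,u_s$, in this order. If all triangles among them have positive area, then all of them have nonnegative area.
\end{claim}

\begin{proof}
Take a counterexample with $s$ minimal. Then every polygon of negative area uses all $s$ vectors. Such a polygon is simple. Indeed, adjacent sides meet only in their common vertex, because they are not opposite. If two non-adjacent sides met, we could cut the polygon there into two closed polygons, each omitting some $u_i$. Their areas add up to the original area, so one of them would contradict minimality. Thus a polygon of negative area has winding numbers $0$ and $-1$ only.

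The cone of closed polygons has an extreme ray, which is a triangle and so has positive area. Move along the segment from a polygon of negative area to this triangle, and stop at the first polygon $y$ of area zero. Then $y\ne0$, and $y$ is a limit of polygons of negative area. So its winding number is at most $0$ at every point off the curve. As the area is zero, the winding number vanishes at all these points. However, all sides through a generic point of a side of $y$ have the same direction, so the winding number jumps there. This is a contradiction.
\end{proof}

The hypothesis of Claim~\ref{clm:sign} survives small perturbations, which yields a quantitative version.

\begin{lemma}\label{lem:area}
In a positive system, let $y\in K$, and suppose that no spike is supported within the support of $y$. Then $q(y)\ge\norm{y}^2/n^{O(1)}$.
\end{lemma}

\begin{proof}
Assume $y\neq0$, and let $M\ge\norm y/n$ be the greatest Euclidean length of a side. Put $\delta=1/(2n^2)$. The angle between two non-parallel sides has sine at least $\delta$. Call a side \emph{long} if its length is at least $\delta M/(4n)$. The other sides have total length less than $\delta M/4$, so at least two sides are long.

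Let $a$ be a side of length $M$, and let $a'$ be the next long side in cyclic order. They are not opposite, so $|a+a'|\ge\delta M$. Hence the vector $d$ from the midpoint of $a$ to the midpoint of $a'$ has $|d|\ge\delta M/2-\delta M/4=\delta M/4$.

Translate all vertices from the end of $a$ to the start of $a'$ by a vector $\varepsilon$ of length $\delta^2M/(16n)$. This replaces $a,a'$ by $a+\varepsilon,a'-\varepsilon$, turning each by less than $\delta/2$. By the shoelace formula, it changes $q$ by $2\omega(\varepsilon,d)$.

The new sides satisfy the hypothesis of Claim~\ref{clm:sign}. No two of them are opposite. For three sides that were pairwise non-parallel, the signs of the three determinants are unchanged. These signs determine whether the three directions form a triangle, and its orientation. Three sides of which two were parallel lay in a sector of angle at most $\pi-\delta$, so they still form no triangle. Therefore $q(y)+2\omega(\varepsilon,d)\ge0$. Taking $\varepsilon$ perpendicular to $d$, with the appropriate sign, gives $q(y)\ge\delta^3M^2/(32n)$.
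\end{proof}

\begin{lemma}\label{lem:onesided}
If a positive or negative system has a solution, then it has a small solution.
\end{lemma}

\begin{proof}
By swapping the coordinates of the plane and negating $\ell$ and $c$, we may assume that the system is positive.

Take a solution, and subtract spikes from it for as long as it can be kept nonnegative. Let $S$ be the set of indices whose remaining entry exceeds $n$. No spike is supported in $S$. Next subtract triangles supported in $S$ for as long as possible, and call the result $x^0$. The indices with $x_i^0>2n^2$ support no nonnegative circuit. So their vectors $v_i$ are nonzero and generate a pointed cone in the plane, and some small integer linear form is positive on all of them. Applying this form to~\eqref{eq:lin} shows that $x^0$ is small.

Let $\mathcal R$ consist of all spikes and of the triangles supported in $S$. The small polynomial
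\[
  F(t)=Q\Bigl(x^0+\sum_{r\in\mathcal R}t_rr\Bigr)
\]
has a zero in $\N^{\mathcal R}$, and it suffices to find a small one. For a spike $r$, the polynomial $F$ is affine in $t_r$, with slope
\[
  s_r(t)=a_r+\sum_{r'\in\mathcal R}B(r,r')\,t_{r'},\qquad\text{where } a_r=D_{x^0}(r).
\]
Call $r'$ a \emph{neighbour} of $r$ if $B(r,r')>0$. Let $t$ be a zero with $\norm t$ minimal.

\paragraph*{Case 1.} Some spike $r$ has $s_r(t)=-s<0$.

Then $s$ and the entries of $t$ at the neighbours of $r$ are at most $|a_r|$. Let $\mathcal R'$ be $\mathcal R$ without $r$ and its neighbours. Obtain a small vector $t^0$ from $t$ by setting $t_r$ to $0$ and reducing the entries in $\mathcal R'$ modulo $s$. Put $F'(u)=F(t^0+su)$ for $u\in\N^{\mathcal R'}$. For the vector $u^*$ that restores the reduced entries, $F'(u^*)=st_r\ge0$. Hence all values of $F'$ are divisible by $s$.

There is a small $u$ with $F'(u)\ge0$. If $\mathcal R'$ contains a triangle, then its square has a positive coefficient, and we increase that coordinate alone. Otherwise $F'$ has no squares, and its products have nonnegative coefficients. If one of these is positive, we increase its two coordinates equally. If $F'$ is affine with a positive linear coefficient, we increase that coordinate. In the remaining case, $F'(0)\ge F'(u^*)\ge0$.

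Now take $t^0+su$ and set its entry at $r$ to $F'(u)/s$. The slope of $r$ is still $-s$, so this is a small zero of $F$.

\paragraph*{Case 2.} Every spike $r$ has $s_r(t)\ge0$.

By minimality, $s_r(t)\ge1$ whenever $t_r>0$. Choose a small $T$ greater than all $|a_r|$, and put $t^0_r=\min(t_r,T)$ and $u=t-t^0$. Every spike $r$ with $u_r>0$ has $s_r(t^0)\ge1$: either some neighbour has entry $T$ in $t^0$, or $s_r(t^0)=s_r(t)$. Split $u$ into its spike part $u'$ and its triangle part $u''$, and expand $F$ around $t^0$. The quadratic terms that involve a spike are nonnegative, so Lemma~\ref{lem:area} gives
\[
  0=F(t)\ \ge\ F(t^0)+\norm{u'}-n^{O(1)}\norm{u''}+\norm{u''}^2/n^{O(1)} .
\]
As $F(t^0)$ is small, so is $u''$, and then so is $u'$.
\end{proof}

\subsection{Two-Sided Systems}

A vector $e$ is \emph{null} if $e\ne0$ and $q(e)=0$. A \emph{split plane} is a nondegenerate two-dimensional rational quadratic space with a rational null vector. The next lemma turns integer solutions into solutions.

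\begin{lemma}\label{lem:orbit}
Let $U\subseteq W_S$ be a rational subspace on which $q$ is nondegenerate and which is not a split plane. Let $e,e'\in U$ be real null vectors with $B(e,e')>0$ and $e_i>0$ for all $i\in S$. Suppose that an integer solution $x$ is nonnegative outside $S$ and has $D_x(e')>0$. Then some solution agrees with $x$ outside $S$.
\end{lemma}

\begin{proof}
Choose a rational $y\in U$ with $B(y,\cdot)=D_x$ on $U$. Let $\mathcal G$ be the identity component of the real orthogonal group of $U$. For every $\gamma\in\mathcal G$,
\[
  Q(x+\gamma y-y)=Q(x)+q(\gamma y)-q(y)=0.
\]
Let $\Gamma\le\mathcal G$ consist of the elements that preserve $U\cap\Z^k$ and satisfy $\gamma y-y\in\Z^k$. This is an arithmetic subgroup, and $\mathcal G/\Gamma$ has a finite invariant measure. For $\dim U\ge3$ this is a theorem of Siegel (see~\cite{BH}). For a plane that is not split, it follows from the solvability of Pell's equation.

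Let $a\in\mathcal G$ map $e$ to $2e$ and $e'$ to $e'/2$, and fix their orthogonal complement. Choose $\eta>0$ and a compact symmetric neighbourhood $\Omega$ of the identity such that $B(gy,e')\ge\eta$ and $(ge)_i\ge\eta$ for all $g\in\Omega$ and $i\in S$. We now use Selberg's recurrence argument (see~\cite[Chapter~V]{Rag}). By Poincar\'e recurrence, $a^j\Omega\Gamma$ meets $\Omega\Gamma$ for arbitrarily large $j$. For these $j$, some $\gamma\in\Gamma$ has the form $ga^jg'$ with $g,g'\in\Omega$. Then
\[
  \gamma y=2^j\,\frac{B(g'y,e')}{B(e,e')}\,ge+O(1),
\]
with an error bounded independently of $j$. So $x+\gamma y-y$ is positive on $S$ when $j$ is large.
\end{proof}

\begin{claim}\label{clm:frame}
In a two-sided system, let $S$ contain the supports of $y^+$ and $y^-$. Then $q$ takes both signs on the vectors of $W_S$ that are positive on $S$. Moreover, the radical of $W_S$ has a rational complement $U$ containing a null vector $e$ that is positive on $S$.
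\end{claim}

\begin{proof}
The sides of $y^+$ positively span the plane, because its area is nonzero. So $W_S$ contains a rational vector that is positive on $S$. Add a sufficiently small positive rational multiple of it to $y^+$ and to $y^-$. The two resulting vectors have values of opposite signs. They span a nondegenerate plane, which extends to a complement $U$, and the segment between them contains $e$.
\end{proof}

We also need a description of the possible vectors $e'$. In a nondegenerate space, fix null vectors $e,e^*$ with $B(e,e^*)=1$, and let $U_0$ be their orthogonal complement. The null vectors $e'$ with $B(e,e')=1$ are exactly
\begin{equation}\label{eq:null}
  e'=e^*+u-q(u)\,e,\qquad u\in U_0 .
\end{equation}
If $U_0\ne0$, they span the whole space.

\begin{lemma}\label{lem:rank}
Consider a two-sided system with $\rho\ge5$. There are a set $S$ of at most $40$ indices and a small integer $\beta\ge1$ with the following property. If $x^0\in\N^k$ satisfies~\eqref{eq:lin} and $\beta$ divides $Q(x^0)$, then some solution agrees with $x^0$ outside $S$.
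\end{lemma}

\begin{proof}
The Gram matrix of all circuits has a nonsingular $5\times5$ submatrix, which involves at most ten circuits. Let $S$ be the union of their supports and those of $y^+$ and $y^-$. Then $|S|\le40$, and $q$ is indefinite of rank at least five on $W_S$.

Some circuits form a basis of a complement of the radical of $W_S$. By Meyer's theorem, an indefinite integral form in at least five variables has a nontrivial integer zero. By Cassels's bound~\cite{Cas}, in bounded dimension there is such a zero of size polynomial in the coefficients. So this complement contains a small integer null vector $f_1$. For a basis vector $w$ with $B(f_1,w)\neq0$, the vector $f_2=B(f_1,w)w-q(w)f_1$ is null, and we put $\beta=B(f_1,f_2)=B(f_1,w)^2$. Choose integer vectors $u_1,u_2\in W_S$ with $q(u_i)\ne0$ that are orthogonal to each other and to $f_1,f_2$.

Put $a_1=D_{x^0}(f_2)$ and $a_2=D_{x^0}(f_1)$. For $x=x^0+s_1f_1+s_2f_2+y_1u_1+y_2u_2$, we have
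\[
  \beta Q(x)=(\beta s_1+a_1)(\beta s_2+a_2)-P(y),\qquad P(y):=a_1a_2-\beta Q(x^0+y_1u_1+y_2u_2).
\]
We therefore seek integers with $z_1z_2=P(y)$ and $z_i\equiv a_i\pmod\beta$. Choose $y^0\in\beta\Z^2$ with $g:=P(y^0)\ne0$. Then $g\equiv a_1a_2\pmod{\beta^2}$.

Let $p^\nu$ be a maximal prime power dividing $\beta$. There are $p$-adic integers with $z_{1,p}z_{2,p}=g$ and $z_{i,p}\equiv a_i\pmod{p^\nu}$. Indeed, if $p^\nu\nmid a_1$, take $z_{1,p}=a_1$, and symmetrically if $p^\nu\nmid a_2$. Otherwise $p^{2\nu}\mid g$, and we take $z_{1,p}=p^\nu$.

Let $d$ be the product, over the primes $p\mid\beta$, of the largest power of $p$ dividing $z_{2,p}$. Then $d\mid g$. Fix either sign. By Dirichlet's theorem, there is a prime $p_0\nmid2\beta q(u_1)q(u_2)$ with $\pm p_0\equiv z_{2,p}/d\pmod{p^\nu}$ for all $p\mid\beta$. Put $z_2=\pm dp_0$.

A nondegenerate binary quadratic form over $\mathbb F_{p_0}$ takes every value. By completing squares, $P$ has a zero modulo $p_0$. So we can choose $y\equiv y^0\pmod{\beta d}$ with $p_0\mid P(y)$. Then $P(y)\equiv g\pmod{\beta d}$, and $z_1=P(y)/z_2$ is an integer. For each $p\mid\beta$, we have $z_2/z_{2,p}\equiv1\pmod{p^\nu}$, and hence
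\[
  z_2\equiv z_{2,p}\equiv a_2 \qquad\text{and}\qquad z_1\equiv g/z_2\equiv z_{1,p}\equiv a_1\pmod{p^\nu}.
\]
This gives an integer solution $x$ that agrees with $x^0$ outside $S$.

We may add any multiple of $\beta dp_0$ to $y_1$. As $y_1\to\infty$, the numbers $s_2$ and $y_2$ stay fixed, while $s_1\sim-q(u_1)y_1^2/z_2$. Take $U$ and $e$ from Claim~\ref{clm:frame}. As $f_1$ is not in the radical of $W_S$, \eqref{eq:null} provides a null $e'\in U$ with $B(e,e')=1$ and $B(f_1,e')\ne0$. Now $D_x(e')=s_1B(f_1,e')+O(y_1)$. For the appropriate sign of $z_2$ and large $y_1$ this is positive, and Lemma~\ref{lem:orbit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $x$ be a solution. By Lemma~\ref{lem:onesided}, we may assume that the system is two-sided. If $\rho\ge5$, then Lemma~\ref{lem:linear} gives a small $x^0\in\N^k$ that satisfies~\eqref{eq:lin} and $x^0\equiv x\pmod\beta$. Lemma~\ref{lem:rank} finishes this case.

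Suppose that $\rho\le4$. Take a small $x^0$ satisfying~\eqref{eq:lin}, and circuits $r_1,\ldots,r_\rho$ that span $W$ modulo $\Rad$. Apply Lemma~\ref{lem:linear} to the two linear forms in~\eqref{eq:lin}, the forms $B(r_j,\cdot)$, and the form $D_{x^0}$. We obtain $x'\in\N^k$ in which all but at most seven entries are small. The vector $w=x'-x$ lies in $\Rad$, so $Q(x')=Q(x)+D_x(w)=D_{x^0}(w)=0$.
\end{proof}

\section{A Polynomial Time Algorithm for the Heisenberg Group}

\subsection{Systems with Boundedly Many Variables}

\begin{proposition}\label{prop:fixed}
Solvability of an area system with $k\le40$ can be decided in time $n^{O(1)}$.
\end{proposition}

In this subsection $k\le40$. Small vectors can then be enumerated in polynomial time, and linear algebra over $\mathbb Q$ or $\Z$ turns small inputs into small outputs. By Lemma~\ref{lem:onesided}, it remains to treat two-sided systems. By Lemma~\ref{lem:linear}, we may assume that a small $x^0\in\N^k$ satisfies~\eqref{eq:lin}, since otherwise there is no solution.

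Let $\sigma$ be the restriction of $D_{x^0}$ to $\Rad$. Every $x$ satisfying~\eqref{eq:lin} has
\[
  Q(x+w)=Q(x)+\sigma(w)\qquad\text{for all } w\in\Rad .
\]
The next three lemmas cover all two-sided systems.

\begin{lemma}\label{lem:split}
If $W/\Rad$ is a split plane and there is a solution, then there is a small solution.
\end{lemma}

\begin{proof}
Let $x$ be a solution. Suppose first that $\sigma$ does not vanish on $K\cap\Rad$. An extreme ray of this cone contains a small integer vector $w$ with $\sigma(w)\ne0$. Choose $y\in\{y^+,y^-\}$ with $q(y)\sigma(w)<0$. Take a small $x'\in\N^k$ that satisfies~\eqref{eq:lin} and $x'\equiv x\pmod{\sigma(w)}$. For a suitable small $\lambda\in\N$, the value of $Q$ at $x''=x'+\lambda|\sigma(w)|y$ has the sign of $q(y)$. It is also divisible by $\sigma(w)$. So $x''-(Q(x'')/\sigma(w))\,w$ is a small solution.

Now suppose that $\sigma$ vanishes on $K\cap\Rad$. Choose small integer null vectors $f_1,f_2\in W$ with $\beta=B(f_1,f_2)\ne0$. Expanding as in Lemma~\ref{lem:rank}, we get
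\[
  \beta Q=z_1z_2+z_0\qquad\text{on } x^0+W .
\]
Here $z_1(x')=D_{x'}(f_2)$, $z_2(x')=D_{x'}(f_1)$, and $z_0$ are affine functions with small integer coefficients, and $z_0(x'+w)=z_0(x')+\beta\sigma(w)$ for $w\in\Rad$.

Consider the polyhedron of real $x'\ge0$ that satisfy~\eqref{eq:lin}, $z_1(x')=z_1(x)$, and $z_2(x')=z_2(x)$. Its recession cone is $K\cap\Rad$, along which $z_0$ is constant. So $|z_0|$ is maximised at a vertex, and Cramer's rule gives
\[
  |z_1(x)z_2(x)|=|z_0(x)|\le n^{O(1)}\bigl(1+|z_1(x)|+|z_2(x)|\bigr).
\]
Hence one factor is small, say $z_1(x)=\lambda$. Apply Lemma~\ref{lem:linear} to the linear system consisting of~\eqref{eq:lin}, $z_1=\lambda$, and $\lambda z_2+z_0=0$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Suppose that $W/\Rad$ is not a split plane and that $\sigma\neq0$. Let $w\in\Rad$ be a small integer vector with $\sigma(w)\ne0$. Then there is a solution if and only if some small $x\in\N^k$ satisfies~\eqref{eq:lin} and $\sigma(w)\mid Q(x)$.
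\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:linear}. For sufficiency, take $U$ and $e$ from Claim~\ref{clm:frame} with $S=\{1,\ldots,k\}$. Choose a null $e'\in U$ with $B(e,e')>0$, and an integer vector $y\in W$ with $B(y,e')>0$. Put $x'=x+\lambda|\sigma(w)|y$ and $x''=x'-(Q(x')/\sigma(w))\,w$. Then $x''$ is an integer solution, and $D_{x''}(e')=D_{x'}(e')>0$ for large $\lambda\in\N$. Lemma~\ref{lem:orbit} gives a solution.
\end{proof}

The last case requires the following result on quadratic forms.

\begin{theorem}[Li and Margulis~\cite{LM}]\label{thm:LM}
For each $d\ge3$ there is a constant $\kappa$ with the following properties. Let $A,A'$ be nonsingular symmetric integer $d\times d$ matrices whose entries have absolute value at most $h$, where $h\ge2$. If $A'=\gamma^{\mathsf T}A\gamma$ for some $\gamma\in\mathrm{GL}_d(\Z)$, then there is such a $\gamma$ with entries bounded by $h^\kappa$. Moreover, the group $\{\gamma\in\mathrm{GL}_d(\Z):\gamma^{\mathsf T}A\gamma=A\}$ is generated by its elements with entries bounded by $h^\kappa$.
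\end{theorem}

For fixed $d\ge3$, exhaustive search therefore finds an equivalence, if one exists, and generators of the group in time $h^{O(1)}$. For indefinite binary forms that are not split, Gauss's reduction theory does both in time $h^{O(1)}$, because a cycle of reduced forms has length $h^{O(1)}$ (see~\cite{BV}). In that case the matrices are written in binary.

\begin{lemma}\label{lem:central}
Suppose that $W/\Rad$ is not a split plane and that $\sigma=0$. There are a small number $T$, computable in polynomial time, and a polynomial-time test with the following properties. If the test accepts, then there is a solution. If some solution has all entries greater than $T$, then the test accepts or there is a small solution.
\end{lemma}

\begin{proof}
Let $\pi\colon W\to V=W/\Rad$ be the projection. The form $q$ descends to $V$, and the lattice $L=\pi(W\cap\Z^k)$ has a basis with a small Gram matrix. As $\sigma=0$, there is a small rational point $x^*\in x^0+W$ such that $D_{x^*}$ vanishes on $W$. Let $N\ge1$ be a small common denominator of its entries, and let $T=\lceil\norm{x^*}\rceil$. For $x\in x^0+W$, put $\bar x=N\pi(x-x^*)$. Then $N^2Q(x)=q(\bar x)-m$, where $m=-N^2Q(x^*)$ is a small integer. The nonzero images of integer solutions form the set
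\[
  Z=\{y\in\bar x^0+NL: y\ne0,\ q(y)=m\}.
\]

Let $C$ be the image under $\pi$ of the strictly positive vectors of $W$. By Claim~\ref{clm:frame}, $C$ is an open convex cone on which $q$ takes both signs. Call $y\in V$ \emph{good} if there are null vectors $e\in C$ and $e'\in V$ with $B(e,e')>0$ and $B(y,e')>0$. Let $\mathcal G$ be the identity component of the real orthogonal group of $V$. The following claim is proved in Appendix~\ref{app:forms}.

\begin{claim}\label{clm:good}
Every nonzero vector of $C$ is good, and $\mathcal G$ preserves the set of good vectors.
\end{claim}

The test accepts if $Z$ contains a good vector.

\paragraph*{Correctness.}
Suppose that an integer solution $x$ has a good image $\bar x$, with witnesses $e$ and $e'$. Some real linear section of $\pi$ maps $e$ to a strictly positive vector, and by density so does a rational one. Apply Lemma~\ref{lem:orbit} to its image $U$, with $S=\{1,\ldots,k\}$. This gives a solution, since $D_x(w)=B(\bar x,\pi(w))/N$ for $w\in W$.

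Conversely, suppose that a solution $x$ has all entries greater than $T$. Then $\bar x\in C$. If $\bar x\ne0$, the test accepts by Claim~\ref{clm:good}. If $\bar x=0$, then $m=0$, and we apply Lemma~\ref{lem:linear} to~\eqref{eq:lin} and the linear equations $\bar x=0$. This gives a small solution.

\paragraph*{Running time.}
Write a good vector of $Z$ as $\lambda y$, with $\lambda\ge1$ and $y$ primitive in $L$. If $m\ne0$, then $\lambda^2\mid m$. If $m=0$, we may replace $\lambda$ by its residue modulo $N$ in $\{1,\ldots,N\}$. So we may assume that $\lambda$ and $q(y)$ are small. We use a form of Hermite's reduction, also proved in Appendix~\ref{app:forms}.

\begin{claim}\label{clm:hermite}
Let $L$ be a lattice of bounded rank with an integral symmetric bilinear form $B$ of small nonzero determinant. Every primitive $y\in L$ with $B(y,y)$ small is the first vector of a basis with a small Gram matrix.
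\end{claim}

Enumerate all small symmetric matrices. For each one that is the Gram matrix of a basis of $L$, compute one such basis, as explained after Theorem~\ref{thm:LM}. Let $Y$ be the set of first vectors of these bases. Two bases with the same Gram matrix differ by an element of the isometry group $O(L)$, so $y\in O(L)\,Y$.

Let $\Gamma$ consist of the elements of $O(L)\cap\mathcal G$ that act trivially on $L/NL$. This normal subgroup has index at most $4N^{\rho^2}$, and it preserves both $Z$ and goodness. Membership in $\Gamma$ is easy to test: in an orthogonal basis of $V$, an isometry lies in $\mathcal G$ exactly when its two diagonal blocks, for the positive and the negative basis vectors, have positive determinants. Breadth-first search with generators of $O(L)$ now yields a set $\Sigma$ of coset representatives. Each is a product of polynomially many generators, so it has polynomial bit length.

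It suffices to examine the polynomially many vectors $\lambda\gamma y'$ with $\lambda$ small, $\gamma\in\Sigma$, and $y'\in Y$. Membership in $Z$ is checked directly. Goodness is an existential sentence over the reals of bounded degree in boundedly many variables, so it is decidable in polynomial time~\cite{Ren}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
First search for a small solution. This decides the cases of Lemmas~\ref{lem:onesided} and~\ref{lem:split}. The case of Lemma~\ref{lem:parabolic} is decided by a second search. In the case of Lemma~\ref{lem:central}, run its test. In addition, substitute each value in $\{0,\ldots,T\}$ for each single variable and solve the resulting system recursively. Accept if any of these steps accepts. Each call makes polynomially many calls on systems of polynomial size, and the recursion depth is at most $40$.
\end{proof}

\subsection{The Complete Algorithm}

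\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $G_0$ be a subgroup of finite index that is isomorphic to $\Z^d$ or to $H$. Fix right coset representatives, including $1$. For a representative $c$, write $cg_i=h_{c,i}\,c'$, where $c'$ is a representative and $h_{c,i}\in G_0$. A word for $h_{c,i}$ over the generators of $G_0$ can be computed letter by letter.

Build an automaton with states $(i,c)$, initial state $(1,1)$, and one additional final state. It has transitions $(i,c)\to(i,c')$ labelled $h_{c,i}$, and transitions $(i,c)\to(i+1,c)$ labelled $1$. Whenever $cg^{-1}\in G_0$, it also has a transition with this label from $(k,c)$ to the final state. The knapsack equation is solvable if and only if some accepting path has product $1$.

Each $g_i$ permutes the cosets. So every accepting path has the form $\alpha_0\beta_1^{x_1}\alpha_1\cdots\beta_k^{x_k}\alpha_k$, where the paths $\alpha_i$ and the cycles $\beta_i$ have boundedly many transitions. Apply Lemma~\ref{lem:linear} if $G_0\cong\Z^d$, and Theorem~\ref{thm:structure} if $G_0\cong H$. Then absorb the cycles with small exponents into the neighbouring paths. We conclude that if some accepting path has product $1$, then so does one of the form
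\[
  \alpha_0'\,(\beta_1')^{y_1}\,\alpha_1'\cdots(\beta_r')^{y_r}\,\alpha_r',
\]
where $r\le40$ and all $\alpha_j',\beta_j'$ have polynomial length. For $\Z^d$ we can take $r=0$.

For each pair of states, compute the set of products along paths between them up to this length. The coordinates are polynomially bounded, so dynamic programming over the length takes polynomial time. Finally, enumerate $r$, the states at which the $\beta_j'$ are based, and the products along all $\alpha_j'$ and $\beta_j'$. There are polynomially many choices. For $r=0$, check directly whether the product is $1$. Every other choice gives an area system of polynomial size with at most $40$ variables, which Proposition~\ref{prop:fixed} decides.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:monoid}]
Let $v_i$ and $v$ be the projections of $s_i$ and $g$ to $\Z^2$. If the $v_i$ positively span the plane, then the submonoid is a group (see~\cite{COSW,Bod}). Its elements are the products, in a fixed order, of integer powers of the $s_i$ and the $[s_i,s_j]$. So membership is a knapsack instance.

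Otherwise, some nonzero integer linear form $\varphi$ with polynomially bounded coefficients is nonnegative on all $v_i$. In a product equal to $g$, the generators with $\varphi(v_i)>0$ occur at most $\varphi(v)$ times in total. The remaining generators commute with each other. Hence $g$ lies in the submonoid if and only if it is a product of $2|\varphi(v)|+1$ blocks $s_1^{x_1}\cdots s_m^{x_m}$, each with its own exponents. This is again a knapsack instance.
\end{proof}

\section{Further research}

Knapsack is a special case of rational subset membership, so our lower bounds apply to that problem too. Bodart~\cite{Bod} reduces rational subset membership in $H$ to knapsack, but gives no polynomial bound on the reduction.

\begin{question}
Is rational subset membership in $H$ in \PP?
\end{question}

We have made no attempt to optimise the degree of our algorithm, and it is very large. Subset sum for $H$ is in \textsf{NL}~\cite{KLZ}.

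\begin{question}
Is knapsack for $H$ in \textsf{NL}?
\end{question}

\appendix

\section{Proof of Lemma~\ref{lem:minimal}}\label{app:sections}

We may pass to a subgroup of finite index. A polycyclic group that is not virtually nilpotent has a section $\Z^d\rtimes_A\Z$ in which $A$ has an eigenvalue of absolute value greater than one~\cite[Sections~3 and~5]{NU}. So assume that $G$ is torsion-free, nilpotent, and not abelian.

\paragraph*{Class two.}
Let $Z_0$ consist of the elements that have a positive power in $[G,G]$. This subgroup is central and free abelian, and $G/Z_0\cong\Z^r$ for some $r$. Choose non-commuting $a,b\in G$; they generate a copy of $H$. If $r=2$, then $G$ has Hirsch length three and this copy has finite index, which is excluded. So $r\ge3$.

Choose a homomorphism $\psi\colon Z_0\to\Z$ with $\psi([a,b])\ne0$. The alternating form $\psi([\cdot,\cdot])$ on $\Z^r$ is nondegenerate on the span of $a$ and $b$. Hence some $c\in G$ has a nonzero image in $\Z^r$ that is orthogonal to both, and the images of $a,b,c$ are linearly independent. In $G/\ker\psi$, the element $c$ commutes with $a$ and $b$, and the three elements generate $H\times\Z$.

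\paragraph*{Class at least three.}
Factor out the fourth term of the lower central series, and then the torsion. We may thus assume that $G$ is torsion-free of class exactly three. The map $\tau(a,b,c)=[a,[b,c]]$ then takes central values, is multiplicative in each argument, and is antisymmetric in the last two. If $\tau(a,a,b)=1$ held for all $a,b$, then $\tau$ would be invariant under cyclic shifts. The Jacobi identity would give $\tau^3=1$, and so $\tau=1$. Therefore $d=\tau(a,a,b)\ne1$ for some $a,b$.

We can also arrange that $d'=\tau(b,a,b)$ is trivial. If $d$ and $d'$ are multiplicatively independent, factor out $\langle d'\rangle$. Otherwise $d^p(d')^r=1$ with $r\ne0$, and we replace $b$ by $a^pb^r$. This turns $d'$ into $(d^p(d')^r)^r=1$ and $d$ into $d^r$. In both cases, $d$ still has infinite order.

Now $b$, $c=[a,b]$, and $d$ commute, and conjugation by $a$ maps them to $cb$, $dc$, and $d$. So $((y,z,w),p)\mapsto b^yc^zd^wa^p$ is a homomorphism defined on $E$. It is injective on the centre of $E$, which is generated by $((0,0,1),0)$. Every nontrivial normal subgroup of a nilpotent group meets the centre nontrivially, so the homomorphism is injective. \qed

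\section{Proofs of Claims~\ref{clm:good} and~\ref{clm:hermite}}\label{app:forms}

\begin{proof}[Proof of Claim~\ref{clm:good}]
Let $y\in C$ be nonzero. If $y$ is null, take $e=y$ and any null $e'$ with $B(e,e')>0$. Otherwise, choose $y'\in C$ with $q(y)q(y')<0$. The plane spanned by $y$ and $y'$ has two null lines, and the segment from $y$ to $y'$ crosses exactly one of them, at a point $e\in C$. Choose $e'$ on the other line with $B(e,e')>0$. In this plane, $B(\cdot,e')$ vanishes exactly on $\R e'$. As $y$ and $e$ lie on the same side of that line, $B(y,e')>0$.

We turn to invariance. If $\dim V=2$, then $\mathcal G$ maps each null vector to a positive multiple of itself, and invariance follows. Let $\dim V\ge3$, and fix a null $e\in C$. Call $y$ \emph{bad for $e$} if $B(y,e')\le0$ for all $e'$ in~\eqref{eq:null}. A vector is good unless it is bad for every null $e\in C$. Write $y=\alpha e+\beta e^*+y_0$ with $y_0\in U_0$. Then
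\[
  q(y)=\alpha\beta+q(y_0)\qquad\text{and}\qquad B(y,e')=\alpha+B(y_0,u)-\beta q(u).
\]
The second expression is at most $0$ for all $u\in U_0$ in exactly two situations:
\begin{itemize}
\item $y$ is a nonpositive multiple of $e$; or
\item $\beta q$ is positive definite on $U_0$ and the maximum, which equals $q(y)/\beta$, is at most $0$.
\end{itemize}

The signature of $U_0$ does not depend on $e$. If $U_0$ is indefinite, only the first situation occurs. The open set $C$ contains two non-proportional null vectors, so the good vectors are exactly the nonzero ones.

If $U_0$ is negative definite, then $\{y:q(y)\ge0\}$ is a union of two opposite closed convex cones. The vectors that are bad for $e$ form the one containing $-e$. The connected group $\mathcal G$ preserves each of the two cones, and invariance follows. The positive definite case is symmetric.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:hermite}]
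We use induction on the rank. If $B(y,y)\ne0$, put $P=\Z y$. Otherwise, choose $y'\in L$ such that $g=B(y,y')>0$ generates the group $B(y,L)$. As $y$ is primitive, $g$ divides the determinant of $L$. Subtracting a multiple of $y$ from $y'$ makes $|B(y',y')|\le g$, and we put $P=\Z y+\Z y'$. In both cases $L/P$ is torsion-free, and $P$ has a small Gram matrix with determinant $D\ne0$.

If $P=L$, we are done. Otherwise, let $L'$ be the orthogonal projection of $L$ onto $P^\perp$. It has determinant $\det(L)/D$, and $DL'\subseteq L$. So $D^2B$ is integral on $L'$ and has a small nonzero determinant.

Diagonalise this form over $\R$ and replace the coefficients by their absolute values. The result is a positive definite form that dominates $|D^2B(w,w)|$ and has the same determinant up to sign. By Minkowski's theorem, $L'$ contains a primitive vector $w$ with $D^2B(w,w)$ small. By induction, $L'$ has a basis with a small Gram matrix.

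Lift this basis to $L$ so that the components in the real span of $P$ have coordinates in $[0,1)$. The basis of $P$, followed by these lifts, is a basis of $L$ with a small Gram matrix.
\end{proof}

\end{document}
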